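\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\Basin}{\operatorname{Basin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\M}{\mathbf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{A covering argument for physical measures of partially hyperbolic
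systems with $u$-definite subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cao and Mi: if all center subbundles of
a partially hyperbolic attracting set of a $C^{1+\alpha}$ diffeomorphism are
$u$-definite, then the set carries finitely many ergodic hyperbolic SRB
measures, and almost every point attracted to it lies in one of their basins.
Their basin-covering criterion for dominated splittings is recovered as well.

Both results follow from one local statement in the space of invariant
measures. We prove it by applying a Vitali lemma twice to the preballs at
hyperbolic times. No entropy theory is used, and finiteness follows from
compactness.
\end{abstract}

\section{Introduction}

Physical measures describe the statistics of an orbit chosen at random with
respect to volume. Let $f$ be a diffeomorphism of a compact Riemannian manifold
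$\M$ without boundary, and let $\pw(x)$ be the set of weak-$*$ limit points of
the empirical measures $\mu_n^x=\frac1n\sum_{j<n}\delta_{f^jx}$. An invariant
probability measure $\mu$ is \emph{physical} when
\[
 \Basin(\mu)=\{x\in\M:\pw(x)=\{\mu\}\}
\]
has positive volume. The main examples are the ergodic hyperbolic SRB measures:
those with no zero Lyapunov exponent, at least one positive exponent, and
absolutely continuous conditional measures on unstable manifolds.

For partially hyperbolic attractors, one can often show that finitely many such
measures account for almost every orbit. This was done by Bonatti--Viana
\cite{BV} for mostly contracting centers and by Alves--Bonatti--Viana
\cite{ABV} for mostly expanding ones. Later works let the sign of the center
exponents depend on the measure. They treat a one-dimensional center
\cite{HYY,CYZ}, several one-dimensional centers \cite{MC2,Burguet}, and one
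center of any dimension \cite{MC1}. Recently Cao and Mi \cite{CM} treated
several centers of any dimension. Our purpose is to give a simpler proof of
their result.

\medskip
From now on $f$ is $C^{1+\alpha}$ with $0<\alpha\le1$, and $\Lambda$ is an
\emph{attracting set}: $\Lambda=\bigcap_{n\ge0}f^n(U)$ for an open set $U$ with
$f(\overline U)\subset U$. Its topological basin is
$B(\Lambda)=\bigcup_{n\ge0}f^{-n}(U)$. Suppose that $\Lambda$ has a partially
hyperbolic splitting
\begin{equation}\label{eq:ph}
 T_\Lambda\M=E^u\oplus C_1\oplus\cdots\oplus C_k\oplus E^s .
\end{equation}

\begin{definition}
The bundle $C_i$ is \emph{$u$-definite} if, for each ergodic Gibbs $u$-state on
$\Lambda$, its Lyapunov exponents are nonzero and have a common sign. This sign
is allowed to vary with the measure.
\end{definition}

\begin{theoremalph}[Cao--Mi \cite{CM}]\label{thm:A}
Assume that $C_1,\dots,C_k$ in \eqref{eq:ph} are $u$-definite. Then the ergodic
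hyperbolic SRB measures supported on $\Lambda$ form a finite set
$\{\mu_1,\dots,\mu_s\}$. Each of them is physical, and
\[
 \Leb\Bigl(B(\Lambda)\setminus\bigcup_{i=1}^s\Basin(\mu_i)\Bigr)=0 .
\]
\end{theoremalph}

Now let $T_\Lambda\M=E\oplus F$ be any dominated splitting with $E\ne0$. Denote
by $\lambda_E^-$ the smallest exponent along $E$, by $\lambda_F^+$ the largest
along $F$, and by $\cM(\Lambda)$ the compact metrizable space of invariant
probability measures on $\Lambda$. Consider the following condition on
$\mu\in\cM(\Lambda)$:
\begin{equation}\label{eq:signs}
 \mu\{\lambda_E^->0\}=1,\qquad \mu\{\lambda_F^+<0\}>0 .
\end{equation}

\begin{theoremalph}[Cao--Mi \cite{CM}]\label{thm:B}
Let $\Gamma\subset B(\Lambda)$ be a measurable set such that, for each
$x\in\Gamma$, some element of $\pw(x)$ satisfies \eqref{eq:signs}. Then
Lebesgue almost every point of $\Gamma$ is in the basin of an ergodic
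hyperbolic SRB measure $\nu\in\cM(\Lambda)$ with
$\lambda_E^-(\nu)>0>\lambda_F^+(\nu)$.
\end{theoremalph}

The proof of Theorem~\ref{thm:B} in \cite{CM} follows the variational method of
Burguet--Yang \cite{BY}, which also underlies \cite{Burguet,BLT}. It
synchronizes expansion times with contraction times, selects F{\o}lner sets,
proves a Gibbs estimate on unions of time intervals, and concludes with the
entropy characterization of SRB measures. The finiteness in
Theorem~\ref{thm:A} then requires a further induction on limits of Gibbs states
for the intermediate bundles. We replace all of these steps by the local
statement below. For $\cN\subset\cM(\Lambda)$, put
\[
 A(\cN)=\{x\in B(\Lambda):\pw(x)\cap\cN\ne\varnothing\}.
\]

\begin{theoremalph}\label{thm:C}
Every $\mu\in\cM(\Lambda)$ satisfying \eqref{eq:signs} has an open neighborhood
$\cN\subset\cM(\Lambda)$ for which one of the following holds:
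\begin{enumerate}[\rm(i)]
\item $\Leb(A(\cN))=0$;
\item $\Leb(A(\cN)\setminus\Basin(\nu))=0$ for a single ergodic hyperbolic SRB
measure $\nu\in\cM(\Lambda)$ with $\lambda_E^-(\nu)>0>\lambda_F^+(\nu)$.
\end{enumerate}
\end{theoremalph}

The point of the proof is that no SRB measure has to be constructed. Restrict
$\mu$ to the set $\{\lambda_F^+<0\}$. If the restriction is not SRB, it charges
a compact set that has zero volume in every unstable leaf. Typical orbits come
close to such a set at only a small fraction of their hyperbolic times, and
this gives (i). If the restriction is SRB, then the disks produced at
hyperbolic times near one of its ergodic components contain a definite amount
of the basin of that component, and this gives (ii).

Several ingredients come from earlier work. Hyperbolic times, preballs and
their distortion are those of \cite{ABV}. Frequencies of hyperbolic times close
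to one appear in Andersson--V\'asquez \cite{AV}; our Lemma~\ref{lem:pliss} is a
variant of the maximal-inequality argument of \cite{CM}. The choice of index in
Section~\ref{sec:deduction} is also taken from \cite{CM}. The density argument
for (ii) is of the kind used in \cite{PS00,CYZ,CM}. The estimate for (i) is
modeled on the proof, for a uniformly expanding bundle, that typical empirical
limits are Gibbs $u$-states \cite[\S11.2]{BDV}; see also \cite{BGM}. Sets of
the form $A(\cN)$, and compactness arguments with them, go back to
Catsigeras--Enrich \cite{CE}. For one-dimensional center subbundles, Burguet
\cite{Burguet} obtains finiteness from a related isolation property. Our
contribution is the estimate at hyperbolic times in
Proposition~\ref{prop:rare}, together with the local formulation in
Theorem~\ref{thm:C}.

\medskip
Section~\ref{sec:prelim} lists the classical facts that we use, and
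Section~\ref{sec:deduction} derives Theorems~\ref{thm:A} and~\ref{thm:B} from
Theorem~\ref{thm:C}. Section~\ref{sec:geometry} deals with hyperbolic times and
preballs. Theorem~\ref{thm:C} is proved in Section~\ref{sec:visits}.

\section{Preliminaries}\label{sec:prelim}

For a submanifold $D$, we denote by $\Leb_D$, $d_D$ and $B_D(x,r)$ its induced
volume, intrinsic distance and open intrinsic balls. The conorm of a linear
isomorphism $T$ is $m(T)=\|T^{-1}\|^{-1}$, and $\Jac(T)$ is its absolute
Jacobian.

\subsection{Dominated splittings and cone fields}

A continuous invariant splitting $T_\Lambda\M=E\oplus F$ is \emph{dominated} if
$\|Df^n|_{F(x)}\|\le C\tau^n m(Df^n|_{E(x)})$ on $\Lambda$ for all $n\ge1$,
with constants $C>0$ and $\tau<1$. The splitting \eqref{eq:ph} is
\emph{partially hyperbolic} if $E^u\ne0$ is uniformly expanded, $E^s$ is
uniformly contracted, and the splittings $E_i\oplus F_i$ given by
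\[
 E_i=E^u\oplus C_1\oplus\cdots\oplus C_i,\qquad
 F_i=C_{i+1}\oplus\cdots\oplus C_k\oplus E^s,\qquad 0\le i\le k,
\]
are dominated. If $F=0$, we set $\lambda_F^+=-\infty$.

Fix a dominated splitting $E\oplus F$ and let $p=\dim E$. We use an adapted
metric \cite{Gourmelon}, so that $C=1$, and extend $E,F$ continuously to a
neighborhood of $\Lambda$. Put
\[
 \cC_\theta(x)=\{v^E+v^F\in E(x)\oplus F(x):\|v^F\|\le\theta\|v^E\|\},
 \qquad \cC=\cC_1 .
\]
The $p$-planes in $\cC_\theta(x)$ are the graphs of linear maps
$E(x)\to F(x)$ of norm at most $\theta$. Over $\Lambda$, the derivative acts on
these maps as a linear contraction. Near $\Lambda$, its action is $C^1$-close
to a linear contraction. So, after replacing $U$ by a forward iterate, $\cC_1$
and $\cC_2$ are forward invariant on $\overline U$, and there is $L_0\ge1$ such
that
\begin{equation}\label{eq:planes}
 d_{\Gr}(Df^LP,Df^LQ)\le\tfrac12\,d_{\Gr}(P,Q)
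\end{equation}
for all $L\ge L_0$, $x\in\overline U$ and $p$-planes $P,Q\subset\cC_2(x)$. Here
$d_{\Gr}$ is a Riemannian distance on the Grassmann bundle of $p$-planes.

An \emph{$E$-disk} is a compact embedded $C^{1+\alpha}$ disk of dimension $p$,
contained in $U$ and tangent to $\cC$. Forward iterates of $E$-disks are
$E$-disks. Locally $U$ is smoothly foliated by $E$-disks. By Fubini's theorem,
\emph{a Borel subset of $U$ that is null in every $E$-disk is Lebesgue null}.

Disks tangent to a cone are locally graphs. Precisely, there are $r_0>0$ and
$\kappa\ge1$ with the following property. Let $D$ be an $E$-disk, $w\in D$,
$0<r\le r_0$ and $d_D(w,\partial D)\ge\kappa r$. Then $\Sigma=B_D(w,r)$ lies in
a piece of $D$ which, in the exponential chart at $w$, is the graph of a
$2$-Lipschitz map from a ball about $0$ in $E(w)$ to $F(w)$. We call such a
$\Sigma$ an \emph{$E$-ball} of center $w$ and radius $r$. For a uniform
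constant $q\ge1$, it satisfies
\begin{equation}\label{eq:volume}
 q^{-1}r^p\le\Leb_\Sigma(\Sigma)\le qr^p,\qquad
 \Leb_\Sigma(B(z,s))\le qs^p\quad(z\in\M,\ s>0).
\end{equation}

\subsection{Pesin theory and SRB measures}

Call $\eta\in\cM(\Lambda)$ \emph{$E$-hyperbolic} if
$\lambda_E^->0>\lambda_F^+$ holds $\eta$-almost everywhere. In that case, for
almost every $y$, the set
\[
 W^u(y)=\Bigl\{z\in\M:\limsup_{n\to\infty}\frac1n\log d(f^{-n}y,f^{-n}z)<0\Bigr\}
\]
is an immersed submanifold of dimension $p$. There is a measurable partition
$\xi$ such that, almost everywhere, $\xi(y)$ is a neighborhood of $y$ in
$W^u(y)$ of finite leaf volume \cite{LS}. The measure $\eta$ is \emph{SRB} if
its conditional measures on $\xi$ are absolutely continuous with respect to
leaf volume. This does not depend on the choice of $\xi$.

The next facts are due to Pesin \cite{Pesin} and Ledrappier
\cite{Ledrappier}; see also \cite{PS89} and \cite[Chapters 7, 8 and 13]{BP}.

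\begin{proposition}\label{prop:pesin}
\begin{enumerate}[\rm(i)]
\item A hyperbolic SRB measure is a finite or countable convex combination of
ergodic hyperbolic SRB measures, and the latter are physical.
\item Let $\nu$ be ergodic and $E$-hyperbolic. There is a compact set $\Pi$
with $\nu(\Pi)>0$ (a Pesin block) on which the local manifolds $W^s_{\loc}(z)$
and $W^u_{\loc}(z)$ have uniform size and vary continuously in the $C^1$
topology. They are $C^{1+\alpha}$ disks, tangent at $z$ to $F(z)$ and $E(z)$
respectively, and $W^s_{\loc}(z)$ is contracted exponentially with constants
independent of $z\in\Pi$. The holonomy $h$ along these stable manifolds between
nearby transversals $\Sigma_1,\Sigma_2$ is absolutely continuous, with Jacobian
\begin{equation}\label{eq:holonomy}
 \Jac h(z)=\lim_{n\to\infty}
 \frac{\Jac(Df^n|_{T_z\Sigma_1})}{\Jac(Df^n|_{T_{h(z)}\Sigma_2})}.
\end{equation}
\end{enumerate}
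\end{proposition}

We say that a set $K$ is \emph{leaf-null} if $K\cap W^u(y)$ has zero
$p$-dimensional Hausdorff measure for every $y\in K$.

\begin{lemma}\label{lem:singular}
An $E$-hyperbolic measure $\eta$ that is not SRB gives positive mass to some
compact leaf-null set.
\end{lemma}

\begin{proof}
Let $\zeta_y$ be the normalized leaf volume on $\xi(y)$, and put
$\zeta=\int\zeta_y\,d\eta(y)$. The measures $\zeta$ and $\eta$ agree on
$\xi$-saturated sets. If $\eta$ had a density with respect to $\zeta$, its
conditional measures would have the same density with respect to the
$\zeta_y$, and $\eta$ would be SRB. Hence there is a Borel set $S$ with
$\eta(S)>0=\zeta(S)$.

After removing an $\eta$-null set from $S$, we may assume for every $y\in S$
that $W^u(y)$ is a $p$-manifold, that $\xi(y)$ is a neighborhood of $y$ in it,
and that $\zeta_y(S)=0$. Then each point of $S$ has a neighborhood in its leaf
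that meets $S$ in zero volume. Leaves are second countable, so $S$ is
leaf-null. Any compact subset of $S$ of positive $\eta$-measure will do.
\end{proof}

\subsection{Gibbs $u$-states}

For the splitting \eqref{eq:ph}, let $\cG^u\subset\cM(\Lambda)$ be the set of
\emph{Gibbs $u$-states}, the measures with absolutely continuous conditional
measures on strong unstable leaves. The following is classical; see
\cite{PesinSinai}, \cite[\S11.2]{BDV} and \cite[Theorem C and \S2]{CYZ}.

\begin{proposition}\label{prop:gibbs}
The set $\cG^u$ is compact and contains almost every ergodic component of each
of its elements. Moreover, $\pw(x)\subset\cG^u$ for Lebesgue almost every
$x\in B(\Lambda)$.
\end{proposition}

\section{Deduction of Theorems~\ref{thm:A} and~\ref{thm:B} from
Theorem~\ref{thm:C}}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The measures satisfying \eqref{eq:signs} form a separable metrizable space.
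They are therefore covered by countably many of the neighborhoods $\cN_j$ given
by Theorem~\ref{thm:C}. Then $\Gamma\subset\bigcup_jA(\cN_j)$, and the
conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By domination and $u$-definiteness, each ergodic $\nu\in\cG^u$ has an index
$i\in\{0,\dots,k\}$ such that $\lambda_{E_i}^-(\nu)>0>\lambda_{F_i}^+(\nu)$.
Given $\mu\in\cG^u$, let $i$ be the least index that occurs with positive
weight in its ergodic decomposition. Since $E_i\subset E_j$ for $j\ge i$, the
measure $\mu$ satisfies \eqref{eq:signs} for the splitting $E_i\oplus F_i$. So
Theorem~\ref{thm:C} provides a neighborhood of $\mu$.

Finitely many of these neighborhoods $\cN_j$ cover the compact set $\cG^u$. By
Proposition~\ref{prop:gibbs}, the sets $A(\cN_j)$ cover almost all of
$B(\Lambda)$. Hence so do the basins of finitely many ergodic hyperbolic SRB
measures $\mu_1,\dots,\mu_s\in\cM(\Lambda)$.

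Let $\nu\in\cM(\Lambda)$ be any ergodic hyperbolic SRB measure. Its basin has
positive volume. It is contained in $B(\Lambda)$, because each of its orbits
must enter $U$. Thus it meets some $\Basin(\mu_i)$, and $\nu=\mu_i$.
\end{proof}

\section{Geometry of hyperbolic times}\label{sec:geometry}

For an integer $L\ge L_0$, write $g=f^L$ and define a continuous function on
$\overline U$ by
\[
 a(x)=\log\min\{\|Dg_xv\|:v\in\cC(x),\ \|v\|=1\}.
\]
An integer $t\ge0$ is a \emph{hyperbolic time} for $x\in U$ if
\[
 \sum_{j=s}^{t-1}a(g^jx)\ge t-s\qquad\text{for all }0\le s<t .
\]

\subsection{Frequency of hyperbolic times}

\begin{lemma}\label{lem:pliss}
Let $\mu\in\cM(\Lambda)$ satisfy $\mu\{\lambda_E^->0\}=1$, and let $\rho>0$.
There are $L\ge L_0$ and a continuous function
$\psi\colon\overline U\to[0,\infty)$ with $\int\psi\,d\mu<\rho$ such that, for
all $x\in U$ and $n\ge0$,
\begin{equation}\label{eq:pliss}
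 \#\{0\le t\le n:t\text{ is not a hyperbolic time for }x\}
 \le\sum_{j=0}^{n-1}\psi(g^jx).
\end{equation}
\end{lemma}

\begin{proof}
Choose $c>0$ with $\mu\{\lambda_E^-<c\}<\rho$, and set
\[
 \psi=\max\Bigl\{0,\;1-\frac{a-1}{cL}\Bigr\}.
\]
A vector in $\cC$ has norm comparable to that of its $E$-component. So on
$\Lambda$ the difference between $a$ and $\log m(Df^L|_E)$ is bounded
independently of $L$. Thus $a/L$ is uniformly bounded and tends to
$\lambda_E^-$ almost everywhere as $L\to\infty$. It follows that
\[
 \int\psi\,d\mu\longrightarrow\int\max\{0,1-\lambda_E^-/c\}\,d\mu<\rho ,
\]
and we take $L$ large.

We prove \eqref{eq:pliss} by induction on $n$. The case $n=0$ is trivial, and
so is the inductive step when $n$ is a hyperbolic time. Otherwise there is
$s<n$ with $\sum_{j=s}^{n-1}(a(g^jx)-1)<0$, and hence
$\sum_{j=s}^{n-1}\psi(g^jx)>n-s$. Adding this to \eqref{eq:pliss} for $s$ gives
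\eqref{eq:pliss} for $n$.
\end{proof}

\subsection{Preballs and bounded distortion}

In this subsection $L\ge L_0$ is fixed, and constants may depend on it.

\begin{lemma}\label{lem:distortion}
There is $C>0$ such that, for all $x,y\in U$, all $p$-planes $P\subset\cC(x)$
and $Q\subset\cC(y)$, and all $t\ge0$,
\[
 \Bigl|\log\frac{\Jac(Dg^t|_P)}{\Jac(Dg^t|_Q)}\Bigr|
 \le C+C\sum_{s=0}^{t-1}d(g^sx,g^sy)^{\alpha^2}.
\]
\end{lemma}

\begin{proof}
If $x$ and $y$ are close, the parallel transport $Q'$ of $Q$ to $x$ lies in
$\cC_2(x)$. Apply \eqref{eq:planes} to $P,Q'$ and the H\"older continuity of
$Dg$ to $Q',Q$. This gives
\[
 d_{\Gr}(DgP,DgQ)\le\tfrac12\,d_{\Gr}(P,Q)+C'd(x,y)^\alpha ,
\]
which holds for all $x,y\in U$ once $C'\ge1$ is large enough. The numbers
$\theta_s=d_{\Gr}(Dg^sP,Dg^sQ)^\alpha$ therefore satisfy
$\theta_{s+1}\le2^{-\alpha}\theta_s+C'd(g^sx,g^sy)^{\alpha^2}$. Summing,
\[
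 (1-2^{-\alpha})\sum_{s<t}\theta_s
 \le\theta_0+C'\sum_{s<t}d(g^sx,g^sy)^{\alpha^2}.
\]
The lemma follows, since $\theta_0$ is bounded and $P\mapsto\log\Jac(Dg|_P)$ is
$\alpha$-H\"older on the Grassmann bundle.
\end{proof}

Choose $R\in(0,1]$ so that $|a(y)-a(z)|\le1-\log2$ whenever
$y,z\in\overline U$ and $d(gy,gz)\le R$. Put
$\delta=\frac13\min\{r_0,R/\kappa\}$. For an $E$-disk $D$, write $D_t=g^tD$ and
\begin{align*}
 B_t(x,r)&=\{y\in D:d_{D_t}(g^tx,g^ty)<r\},\\
 H_t&=\{x\in D:t\text{ is a hyperbolic time for }x
        \text{ and }d_D(x,\partial D)>2^{-t}\}.
\end{align*}
For $x\in D\setminus\partial D$, the last condition discards only finitely many
times. For $x\in H_t$, the \emph{preball} of order $t$ at $x$ and its
enlargement are
\[
 V_t(x)=B_t(x,\delta),\qquad \widehat V_t(x)=B_t(x,3\delta).
\]

\begin{lemma}\label{lem:preball}
There is $\Delta\ge1$ such that the following hold for every $E$-disk $D$,
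every $t\ge0$ and every $x\in H_t$.
\begin{enumerate}[\rm(i)]
\item $B_t(x,r)\subset B_s(x,2^{s-t}r)$ for $0\le s\le t$ and $0<r\le R$.
\item $g^tV_t(x)$ and $g^t\widehat V_t(x)$ are $E$-balls of radii $\delta$ and
$3\delta$.
\item $\Leb_D(\widehat V_t(x))\le\Delta\Leb_D(V_t(x))$, and every Borel set
$S\subset\widehat V_t(x)$ satisfies
\[
 \Delta^{-1}\Leb_{D_t}(g^tS)\le\frac{\Leb_D(S)}{\Leb_D(V_t(x))}
 \le\Delta\Leb_{D_t}(g^tS).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by downward induction on $s$, the case $s=t$ being trivial. Assume
it for $s+1,\dots,t$, and let $y\in B_t(x,R)$. For $s\le j<t$ we have
$d(g^{j+1}x,g^{j+1}y)<R$, so $a(g^jy)\ge a(g^jx)-1+\log2$. All the disks $D_j$
are tangent to $\cC$, and $t$ is a hyperbolic time for $x$. Hence
\[
 m\bigl(Dg^{t-s}|_{T_{g^sy}D_s}\bigr)
 \ge\exp\sum_{j=s}^{t-1}a(g^jy)\ge2^{t-s}.
\]
Thus $g^{s-t}$ shrinks every path in $g^tB_t(x,R)$ by a factor $2^{s-t}$, which
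gives (i) for $s$.

By (i) with $s=0$, the set $B_t(x,R)$ does not meet $\partial D$. As
$3\kappa\delta\le R$, this proves (ii). By (i) again,
$d(g^sx,g^sy)\le2^{s-t}$ for $y\in\widehat V_t(x)$ and $s\le t$.
Lemma~\ref{lem:distortion} then shows that $\Jac(Dg^t|_{T_yD})$ is constant on
$\widehat V_t(x)$ up to a uniform factor. A change of variables and
\eqref{eq:volume} give (iii).
\end{proof}

\begin{lemma}[Vitali lemma]\label{lem:vitali}
Any family of preballs in $D$ has an at most countable, pairwise disjoint
subfamily with the following property: for each $V_t(y)$ in the family, there
is $V_s(x)$ in the subfamily with $s\le t$ and $y\in B_s(x,2\delta)$.
\end{lemma}

\begin{proof}
For $t=0,1,2,\dots$ in turn, select a maximal collection of members of order
$t$ that are disjoint from each other and from those already selected. Being
disjoint open subsets of $D$, the selected preballs are at most countable in
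number. Each member $V_t(y)$ meets a selected $V_s(x)$ with $s\le t$. Since
$V_t(y)\subset B_s(y,\delta)$ by Lemma~\ref{lem:preball}(i), we get
$y\in B_s(x,2\delta)$.
\end{proof}

\section{Visits at hyperbolic times}\label{sec:visits}

Given $L\ge L_0$, an open set $O\subset\M$ and $\rho>0$, let $Y_L(O,\rho)$ be
the Borel set of points $x\in U$ such that
\[
 \limsup_{n\to\infty}\frac1n\,
 \#\{0\le t<n:t\text{ is a hyperbolic time for }x\text{ and }g^tx\in O\}>\rho .
\]
The two alternatives of Theorem~\ref{thm:C} correspond to the next two
propositions.

\begin{proposition}\label{prop:rare}
Let $K$ be a compact leaf-null set. For all $L\ge L_0$ and $\rho>0$, there is
an open set $O\supset K$ with $\Leb(Y_L(O,\rho))=0$.
\end{proposition}

\begin{proposition}\label{prop:capture}
Let $\nu$ be an ergodic $E$-hyperbolic SRB measure. There is a compact set $K$
with $\nu(K)>0$ such that, for all $L\ge L_0$ and $\rho>0$, there is an open
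set $O\supset K$ with $\Leb(Y_L(O,\rho)\setminus\Basin(\nu))=0$.
\end{proposition}

We first explain how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\eta$ be the normalized restriction of $\mu$ to the invariant set
$\{\lambda_F^+<0\}$. By \eqref{eq:signs}, it is $E$-hyperbolic.
\begin{itemize}
\item If $\eta$ is not SRB, take $K$ from Lemma~\ref{lem:singular} and put
$\mathcal B=\varnothing$.
\item If $\eta$ is SRB, take an ergodic component $\nu$ of positive weight
(Proposition~\ref{prop:pesin}(i)). Take $K$ from
Proposition~\ref{prop:capture} and put $\mathcal B=\Basin(\nu)$.
\end{itemize}
In both cases $\rho:=\mu(K)/2$ is positive. Let $L$ and $\psi$ be given by
Lemma~\ref{lem:pliss}. Proposition~\ref{prop:rare} or~\ref{prop:capture} then
provides an open set $O\supset K$ such that $Y_L(O,\rho)\setminus\mathcal B$ is
Lebesgue null.

The function $\varphi=\mathbf 1_O-\psi$ is bounded and lower semicontinuous on
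$\overline U$, and $\int\varphi\,d\mu>2\rho-\rho$. So
\[
 \cN=\Bigl\{\mu'\in\cM(\Lambda):\int\varphi\,d\mu'>\rho\Bigr\}
\]
is an open neighborhood of $\mu$. Let $x\in A(\cN)\cap U$. By lower
semicontinuity, $\limsup_n\int\varphi\,d\mu_n^x>\rho$. Since $\varphi$ is
bounded, the same holds along the multiples of $L$. Splitting the orbit into
residue classes modulo $L$, we find $z=f^rx$, with $0\le r<L$, such that
\[
 \limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\varphi(g^tz)>\rho .
\]
By \eqref{eq:pliss}, this sum is at most the number of hyperbolic times $t<n$
for $z$ with $g^tz\in O$. Hence $z\in Y_L(O,\rho)$.

Every point of $A(\cN)$ has a forward iterate in $A(\cN)\cap U$, and
$\mathcal B$ is invariant. Therefore $A(\cN)\setminus\mathcal B$ is contained
in the null set $\bigcup_{n\ge0}f^{-n}(Y_L(O,\rho)\setminus\mathcal B)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rare}}

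Define $\varepsilon>0$ by $\Delta\varepsilon=4^{-1/\rho}$, and let $K_N$ be the
open $2^{-N}$-neighborhood of $K$.

\paragraph{Claim 1.} \textit{There is $N\ge1$ such that
$\Leb_{D_t}\bigl(g^t\widehat V_t(x)\cap K_{N-1}\bigr)\le\varepsilon$ for every
$E$-disk $D$, every $t\ge N$ and every $x\in H_t$.}

\begin{proof}
Otherwise, for each $N$ there is an $E$-ball
$\Sigma_N=g^{t_N}\widehat V_{t_N}(x_N)$ with $t_N\ge N$ and
$\Leb_{\Sigma_N}(K_{N-1})>\varepsilon$. By \eqref{eq:volume}, a subsequence of
the measures $\Leb_{\Sigma_N}$ converges weakly to a finite measure $\sigma$
with $\sigma(B(z,s))\le qs^p$ for all $z$ and $s$. In particular, $\sigma$
vanishes on sets of zero $p$-dimensional Hausdorff measure. Moreover
$\sigma(\overline{K_j})\ge\varepsilon$ for every $j$, so
$\sigma(K)\ge\varepsilon$.

Take $y\in K\cap\supp\sigma$ and any $z\in\supp\sigma$. Both are limits of
points of $\Sigma_N$ along the subsequence, and $t_N\to\infty$. So
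Lemma~\ref{lem:preball}(i) gives $d(g^{-n}y,g^{-n}z)\le6\delta\,2^{-n}$ for all
$n\ge0$. Thus $\supp\sigma\subset W^u(y)$. As $K$ is leaf-null,
$\sigma(K)=\sigma(K\cap W^u(y))=0$, a contradiction.
\end{proof}

We take $O=K_N$. Fix an $E$-disk $D$ and put $X_t=H_t\cap g^{-t}O$.

\paragraph{Claim 2.} \textit{If $t_1\ge N$ and $t_{i+1}\ge t_i+N$ for
$1\le i<\ell$, then}
\[
 \Leb_D(X_{t_1}\cap\cdots\cap X_{t_\ell})\le4^{-\ell/\rho}\Leb_D(D).
\]

\begin{proof}
Denote the intersection by $X$. For each $i$, let $\mathcal V_i$ be the
disjoint subfamily of $\{V_{t_i}(y):y\in X\}$ given by Lemma~\ref{lem:vitali},
and set
\[
 W_i=\bigcup_{V\in\mathcal V_i}V,\qquad
 W_i'=\bigcup_{V\in\mathcal V_i}\bigl(\widehat V\cap g^{-t_i}K_{N-1}\bigr).
\]
By Claim 1, Lemma~\ref{lem:preball}(iii) and disjointness,
\begin{equation}\label{eq:step}
 \Leb_D(W_i')\le\Delta\varepsilon\Leb_D(W_i)=4^{-1/\rho}\Leb_D(W_i).
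\end{equation}
Let $y\in X$. Then $g^{t_i}y\in K_N$, and $y\in B_{t_i}(x,2\delta)$ for some
$V_{t_i}(x)\in\mathcal V_i$. Since $\delta\le1$, it follows that
\[
 B_{t_i}(y,2^{-N}\delta)\subset W_i'.
\]
In particular $X\subset W_\ell'$. For $i<\ell$, the set on the left contains
$V_{t_{i+1}}(y)$ by Lemma~\ref{lem:preball}(i), so $W_{i+1}\subset W_i'$.
Iterating \eqref{eq:step} proves the claim.
\end{proof}

Fix an integer $b$ with $N\le b<2N$. The set $\{0,\dots,n-1\}$ has $2^n$
subsets. By Claim 2, the points that belong to at least $\rho n$ of the sets
$X_{b+jN}$, $0\le j<n$, therefore have measure at most
\[
 2^n\,4^{-n}\Leb_D(D)=2^{-n}\Leb_D(D).
\]
By the Borel--Cantelli lemma, for $\Leb_D$-almost every $x$ the set
$\{t:x\in X_t\}$ has upper density at most $\rho$ within each of the $N$
progressions $(b+jN)_{j\ge0}$. These progressions partition the integers
$t\ge N$, so its upper density is at most $\rho$. Thus $Y_L(O,\rho)$ is null in
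$D$. Since $O$ does not depend on $D$, Fubini's theorem completes the
proof.\qed

\subsection{Proof of Proposition~\ref{prop:capture}}

As $\nu(\Basin(\nu))=1$, we may shrink the block $\Pi$ of
Proposition~\ref{prop:pesin}(ii) so that $\Pi\subset\Basin(\nu)$. The
conditional measures of $\nu$ are absolutely continuous. Hence, for
$\nu$-almost every $y\in\Pi$, each neighborhood of $y$ in $W^u_{\loc}(y)$ meets
$\Pi$ in positive leaf volume. Let $K$ be a compact set of such points with
$\nu(K)>0$.

Now fix $L$, and with it $\delta$. For $y\in K$, take an $E$-disk
$\Sigma_1\subset W^u_{\loc}(y)$ with $y$ in its interior, and an open
neighborhood $O_y$ of $y$ in $\M$. If both are small enough, every $E$-ball
$\Sigma_2$ of radius $\delta$ centered in $O_y$ is crossed transversally, near
$y$, by all the manifolds $W^s_{\loc}(z)$ with $z\in\Pi\cap\Sigma_1$. The
holonomy $h\colon\Pi\cap\Sigma_1\to\Sigma_2$ takes values in $\Basin(\nu)$,
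because the basin is saturated by stable manifolds.

The distances $d(g^sz,g^sh(z))$ decay exponentially with uniform constants. So
\eqref{eq:holonomy} and Lemma~\ref{lem:distortion} give a positive lower bound
for $\Jac h$ that does not depend on $\Sigma_2$. Cover $K$ by finitely many
sets $O_y$, and let $O$ be their union. We obtain $c>0$ such that
\begin{equation}\label{eq:fraction}
 \Leb_\Sigma(\Basin(\nu))\ge c
 \quad\text{for every $E$-ball $\Sigma$ of radius $\delta$ centered in $O$.}
\end{equation}

Let $D$ be an $E$-disk, let $S$ be the set of points of $D\setminus\partial D$
that lie in $Y_L(O,\rho)\setminus\Basin(\nu)$, and let $G\supset S$ be open in
$D$. Each $x\in S$ has arbitrarily large times $t$ with $x\in H_t$ and
$g^tx\in O$. By Lemma~\ref{lem:preball}(i), we can choose one with
$V_t(x)\subset G$. Lemma~\ref{lem:vitali} selects disjoint preballs $V_i$ among
these such that $S\subset\bigcup_i\widehat V_i$. By \eqref{eq:fraction},
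Lemma~\ref{lem:preball}(iii) and the invariance of the basin,
$\Leb_D(V_i\cap\Basin(\nu))\ge c\Delta^{-1}\Leb_D(V_i)$. Consequently,
\[
 \Leb_D(S)\le\Delta\sum_i\Leb_D(V_i)
 \le\frac{\Delta^2}{c}\Leb_D(G\cap\Basin(\nu))
 \le\frac{\Delta^2}{c}\Leb_D(G\setminus S).
\]
The right-hand side can be made arbitrarily small by the choice of $G$. Hence
$\Leb_D(S)=0$, and Fubini's theorem completes the proof.\qed

\end{document}
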